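\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Reel}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the mod-Gaussian criterion]{Mod-Gaussian
  convergence: a short proof of the criterion for infinitely divisible
  laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Jacod, Kowalski and Nikeghbali stated a necessary and sufficient
  condition for the strong mod-Gaussian convergence of infinitely
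  divisible random variables. We give a short proof of this criterion,
  in which a doubling inequality and two applications of Khintchine's
  averaging operator reduce everything to L\'evy's continuity theorem.
  The proof also brings out a quartic term in the limiting exponent.
  This term is missing from the original statement, and an example
  shows that the necessity part is false without it.
\end{abstract}

\maketitle

\section{Introduction}

Let $U_N$ be a Haar-distributed unitary matrix of size $N$, and let
$Z_N=\log|\det(I-U_N)|^2$. The moment formula of Keating and
Snaith~\cite{KS} shows that the characteristic function of $Z_N$,
divided by that of a centered Gaussian variable of variance $2\log N$,
has a non-trivial limit. Starting from this example and its
conjectural counterpart for the Riemann zeta function, Jacod, Kowalski
and Nikeghbali~\cite{JKN} were led to the following notion.

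\begin{defn}
  Real random variables $Z_N$ \emph{converge strongly in the
    mod-Gaussian sense}, with \emph{parameters}
  $(\beta_N,\gamma_N)\in\RR\times[0,\infty)$ and \emph{limiting
    function} $\Phi$, when the functions
\begin{equation}\label{eq-def}
\Phi_N(u)=e^{-iu\beta_N+u^2\gamma_N/2}\E[e^{iuZ_N}]
\end{equation}
tend to $\Phi$ locally uniformly on $\RR$. In particular, $\Phi$ is
continuous and $\Phi(0)=1$.
\end{defn}

The main general result of~\cite{JKN}, its Theorem~3.10, describes
this convergence for infinitely divisible variables in terms of their
L\'evy measures. Our purpose is to give a simpler proof of it.

The only earlier proof known to us is the original one. Its main
difficulty is that $\Phi$ might have zeros, as limiting functions in
general can~\cite{KNN}, so that logarithms are at first available only
near the origin. There they are integrated against a specially chosen
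quadratic kernel, which produces a weight whose positivity must be
checked by calculus. This local information gives only tightness. One
then extracts a subsequence, applies the sufficiency half of the
theorem to it in order to learn that $\Phi$ has no zeros, and runs the
argument a second time on the whole line. The sufficiency half has its
own cut-off and equicontinuity estimates.

Our observation is that the inequality $|\phi(2u)|\geq|\phi(u)|^4$,
valid for infinitely divisible characteristic functions, survives
division by a Gaussian characteristic function. It therefore holds for
$\Phi$, and excludes zeros from the start. We can then work on all of
$\RR$, with no tightness argument, no subsequence and no second pass.
In place of the kernel we apply one elementary averaging operator
twice, so that the weight is visibly a square. Finally, the joint
continuity of a single function replaces the estimates in the
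sufficiency half.

The ingredients themselves are not new. We keep from~\cite{JKN} the
splitting of the exponent into a cubic polynomial and an integral, and
the principle of removing the polynomial by averaging. The averaging
operator, and the use of a finite measure with a possible atom at $0$,
come from Khintchine's treatment of the classical theory (see
\cite[\S\S18--19]{GK}). The doubling inequality is known; see, e.g.,
\cite[Th.~1.6]{KKV}. L\'evy--Khintchine formulas of higher order,
including a polynomial term like our quartic one, belong to the theory
of conditionally positive definite functions~\cite[Ch.~II, \S4]{GV}.

\medskip

Section~\ref{sec-prelim} collects the classical tools. The criterion
is stated and proved in Section~\ref{ssec-criterion}, and compared with
its original formulation in Section~\ref{ssec-quartic}.
Section~\ref{ssec-means}, which is independent of the rest, gives a
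proof in a few lines of the other general limit theorem
of~\cite{JKN}, concerning logarithmic means.

\begin{rem}
  The criterion needs a correction: as stated in~\cite{JKN}, its
  conditions are sufficient but not necessary
  (Example~\ref{ex-quartic}). Theorem~\ref{th-main} keeps the same
  hypotheses and restores the equivalence by allowing one more
  constant $c\geq0$. The original conditions and the original formula
  for $\Phi$ are exactly the case $c=0$
  (Corollary~\ref{cor-original}). All references to statements
  of~\cite{JKN} are to the arXiv version.
\end{rem}

\textbf{Notation.} Measures are positive, $\nu(f)$ stands for
$\int f\,d\nu$, and $x\wedge y=\min(x,y)$. For a finite measure $\mu$
on $\RR^d$ we put $\widehat\mu(u)=\int e^{iu\cdot x}\mu(dx)$. Weak
convergence is tested on bounded continuous functions. A \emph{strip}
is a set $[-A,A]\times\RR$.

\section{Classical tools}\label{sec-prelim}

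\subsection{Characteristic functions}

Throughout, $h:\RR\to\RR$ is a fixed continuous truncation function:
it has compact support, and $h(x)=x$ on some interval $[-\eta,\eta]$
with $\eta>0$.

\begin{thm}[L\'evy--Khintchine; {\cite[\S8]{Sato}}]\label{th-LK}
  If $Z$ is infinitely divisible, then
$$
\E[e^{iuZ}]=\exp\Bigl(iub-\frac{\sigma u^2}{2}
+\int_\RR\bigl(e^{iux}-1-iuh(x)\bigr)\nu(dx)\Bigr)
$$
for a unique generating triplet $(\sigma,b,\nu)$, where $\sigma\geq0$,
$b\in\RR$, and $\nu$ is a measure with $\nu(\{0\})=0$ and
$\nu(x^2\wedge1)<\infty$.
\end{thm}

\begin{thm}[L\'evy; {\cite[Th.~19.1]{JP}}]\label{th-Levy}
  Let $\mu_N$ be finite measures on $\RR^d$ such that $\widehat\mu_N$
  tends pointwise to a continuous function. Then this function is
  $\widehat\mu$ for a unique finite measure $\mu$, and $\mu_N\to\mu$
  weakly.
\end{thm}

The second result is usually stated for probability measures. To
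reduce to that case, divide by the masses $\widehat\mu_N(0)$; if these
tend to $0$, the conclusion is clear.

\subsection{Khintchine's averaging operator}

For a continuous function $F$ on $\RR$, let
$$
DF(u)=F(u)-\frac12\int_{-1}^1F(u+t)\,dt.
$$
The operator $D$ preserves continuity and locally uniform convergence.
It sends a polynomial $P$ of degree at most $3$ to $-P''/6$, and it
multiplies $e_x(u)=e^{iux}$ by $1-(\sin x)/x$. Hence
\begin{equation}\label{eq-D}
D^2P=0,\qquad D^2e_x=g(x)e_x,\qquad\text{where}\quad
g(x)=\Bigl(1-\frac{\sin x}{x}\Bigr)^2.
\end{equation}
The function $g$ is continuous, positive for $x\neq0$, equivalent to
$x^4/36$ at $0$, and tends to $1$ at infinity. So it lies between two
positive multiples of $x^4\wedge1$.

\section{Mod-Gaussian limit theorems}

\subsection{The criterion for infinitely divisible variables}
\label{ssec-criterion}

Call $f:\RR\to\CC$ a \emph{test function} if it is bounded and
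continuous and if $\ell(f)=\lim_{x\to0}f(x)/x^4$ exists in $\CC$. For
instance,
$$
k_u(x)=e^{iux}-\sum_{j=0}^3\frac{(iuh(x))^j}{j!}
$$
is a test function, with $\ell(k_u)=u^4/24$.

\begin{thm}\label{th-main}
  Let $Z_N$ be infinitely divisible, with generating triplet
  $(\sigma_N,b_N,\nu_N)$. For $(Z_N)$ to converge strongly in the
  mod-Gaussian sense, it is necessary and sufficient that:
\par
\emph{(1)} the numbers $\kappa_N=\nu_N(h^3)$ have a finite limit
$\kappa$; and
\par
\emph{(2)} for some constant $c\geq0$ and some measure $\nu$ with
$\nu(\{0\})=0$ and $\nu(x^4\wedge1)<\infty$, every test function $f$
satisfies
$$
\nu_N(f)\to\nu(f)+c\,\ell(f).
$$
\par
The convergence then holds with the parameters
\begin{equation}\label{eq-param}
\beta_N=b_N,\qquad\gamma_N=\sigma_N+\nu_N(h^2)
\end{equation}
and the limiting function $e^\Psi$, where
\begin{equation}\label{eq-limit}
\Psi(u)=-i\kappa\frac{u^3}{6}+c\,\frac{u^4}{24}+\nu(k_u).
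\end{equation}
\end{thm}

\begin{proof}
Consider the finite measures $\mu_N=g\nu_N$. The test functions are
exactly the products $g\varphi$ with $\varphi$ bounded and continuous,
and $\ell(g\varphi)=\varphi(0)/36$. So (2) says that $\mu_N$ tends
weakly to
\begin{equation}\label{eq-mu}
\mu=g\nu+\frac{c}{36}\,\delta_0.
\end{equation}
Every finite measure has this form, so (2) just means that $(\mu_N)$
converges weakly.

The function $K(u,x)=k_u(x)/g(x)$ extends continuously to $\RR^2$ and
is bounded on each strip. Indeed, for $|x|\geq\eta$ the denominator is
bounded away from $0$, while for $0<|x|\leq\eta$ we have
$$
K(u,x)=\frac{x^4}{g(x)}\,u^4\sum_{j\geq0}\frac{(iux)^j}{(j+4)!}.
$$
For any choice of parameters, Theorem~\ref{th-LK} gives
$\Phi_N=e^{\Psi_N}$, with
\begin{align}
\Psi_N(u)&=P_N(u)+\int_\RR K(u,x)\,\mu_N(dx),\label{eq-split}\\
P_N(u)&=iu(b_N-\beta_N)
-\frac{u^2}{2}\bigl(\sigma_N+\nu_N(h^2)-\gamma_N\bigr)
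-i\kappa_N\frac{u^3}{6}.\nonumber
\end{align}
Each $\Psi_N$ is continuous and vanishes at $0$.

\smallskip
(a) \emph{Sufficiency.} Assume (1) and (2), and choose the
parameters~\eqref{eq-param}. Then
$$
P_N(u)=-i\kappa_N\frac{u^3}{6},\qquad
\Psi(u)=-i\kappa\frac{u^3}{6}+\int_\RR K(u,x)\,\mu(dx).
$$
If $u_N\to u$, then $\delta_{u_N}\otimes\mu_N\to\delta_u\otimes\mu$
weakly, since the Fourier transforms converge. These measures are
carried by a common strip, so we may integrate $K$ and obtain
$\Psi_N(u_N)\to\Psi(u)$. As $\Psi$ is continuous and $(u_N)$ is an
arbitrary convergent sequence, $\Psi_N\to\Psi$ locally uniformly. Hence
$\Phi_N\to e^\Psi$ locally uniformly.

\smallskip
(b) \emph{Necessity.} Assume that $\Phi_N\to\Phi$ locally uniformly,
for some parameters. By Theorem~\ref{th-LK},
$$
\log|\Phi_N(u)|=(\gamma_N-\sigma_N)\frac{u^2}{2}
-\int_\RR(1-\cos ux)\,\nu_N(dx).
$$
Since $1-\cos2t=2(1+\cos t)(1-\cos t)\leq4(1-\cos t)$, we get
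$|\Phi_N(2u)|\geq|\Phi_N(u)|^4$, and in the limit
$$
|\Phi(2u)|\geq|\Phi(u)|^4.
$$
As $\Phi$ has no zero near $0$, it has no zero at all.

Consequently $e^{\Psi_N-\Psi_M}=\Phi_N/\Phi_M\to1$ uniformly on any
interval $[-A,A]$, as $M,N\to\infty$. For large $M$ and $N$, the
function $\Psi_N-\Psi_M$, being continuous and zero at $0$, is the
principal logarithm of this quotient on $[-A,A]$. It thus tends
uniformly to $0$ there, and so $(\Psi_N)$ converges locally uniformly.

Now apply $D^2$ to~\eqref{eq-split}. For $x\neq0$, the function
$u\mapsto k_u(x)$ differs from $e_x$ by a polynomial of degree at most
$3$, so $D^2K(\cdot,x)=e_x$ by~\eqref{eq-D}. Since $K$ is bounded on
strips, Fubini's theorem gives
$$
D^2\Psi_N=\widehat\mu_N.
$$
The left side converges locally uniformly, so $(\mu_N)$ converges
weakly by Theorem~\ref{th-Levy}. This is (2). The integral
in~\eqref{eq-split} now converges for each $u$, hence so does
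$P_N(u)$, and hence so does $\kappa_N=\Imag(2P_N(1)-P_N(2))$. This
is~(1).
\end{proof}

\subsection{The quartic term}\label{ssec-quartic}

In~\cite[Th.~3.10]{JKN}, the formula~\eqref{eq-limit} appears without
the term $cu^4/24$, and the following condition takes the place
of~(2).

\smallskip
$(2_0)$ For some measure $\nu$ with $\nu(\{0\})=0$ and
$\nu(x^4\wedge1)<\infty$, we have $\nu_N(f)\to\nu(f)$ whenever $f$ is
continuous and $|f|$ is at most a constant times $x^4\wedge1$.

\smallskip
The next statement recovers the sufficiency part of that theorem, and
says exactly when its necessity part is valid.

\begin{cor}\label{cor-original}
  Condition $(2_0)$ is equivalent to Condition \emph{(2)} with $c=0$
  and the same measure $\nu$. Moreover, \emph{(1)} and $(2_0)$ both
  hold if and only if $(Z_N)$ converges strongly in the mod-Gaussian
  sense with a limiting function such that $\log|\Phi(u)|=o(u^4)$ as
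  $u\to+\infty$.
\end{cor}

\begin{proof}
Every test function is allowed in $(2_0)$, so $(2_0)$ implies (2) with
$c=0$. Conversely, assume (2) with $c=0$, and let $f$ be as in
$(2_0)$. The function $f/g$, given the value $0$ at $0$, is bounded,
and it is continuous outside $\{0\}$, which is $\mu$-null
by~\eqref{eq-mu}. Weak convergence extends to bounded Borel functions
that are continuous almost everywhere for the limit measure. Therefore
$$
\nu_N(f)=\mu_N(f/g)\to\mu(f/g)=\nu(f).
$$

For the second assertion, it is now enough to show that every limiting
function satisfies
$$
c=24\lim_{u\to+\infty}u^{-4}\log|\Phi(u)|.
$$
Take real parts in~\eqref{eq-split} and let $N\to\infty$. This gives
$$
\log|\Phi(u)|=au^2+c\,\frac{u^4}{24}+\Reel\nu(k_u)
$$
for some $a\in\RR$. For fixed $x$, we have $u^{-4}k_u(x)\to0$ as
$u\to+\infty$. For $u\geq1$, the quantity $|u^{-4}k_u(x)|$ is at most
$x^4/24$ if $|x|\leq\eta$, and is uniformly bounded if $|x|>\eta$. So
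$\nu(k_u)=o(u^4)$ by dominated convergence.
\end{proof}

\begin{example}\label{ex-quartic}
  Let $Z_N=(Q_N-Q'_N)/N$, where $Q_N$ and $Q'_N$ are independent
  Poisson variables of mean $N^4/2$. This variable is infinitely
  divisible, with $\nu_N=\frac12N^4(\delta_{1/N}+\delta_{-1/N})$, and
$$
e^{u^2N^2/2}\E[e^{iuZ_N}]
=\exp\Bigl(N^4\Bigl(\cos\frac uN-1+\frac{u^2}{2N^2}\Bigr)\Bigr)
\to e^{u^4/24}
$$
locally uniformly. (This limit is also an instance of a result of
Kowalski, Najnudel and Nikeghbali on sums of i.i.d.\
variables~\cite[\S2.2]{KNN}.) However, $(2_0)$ fails. Indeed,
$\nu_N(|x|^5\wedge1)=1/N$ would force $\nu=0$, whereas
$\nu_N(x^4\wedge1)=1$ for all $N$. Theorem~\ref{th-main} applies with
$\kappa=0$, $\nu=0$ and $c=1$.
\end{example}

\begin{rem}
  In~\cite{JKN}, the constant $c$ is lost when $\nu$ is defined by
  restricting a weak limit of weighted L\'evy measures to
  $\RR\setminus\{0\}$: that limit may have an atom at $0$. In the
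  classical theory, such an atom is how small jumps contribute to the
  Gaussian part of a limit law. Here the same thing happens at order
  four.
\end{rem}

\subsection{Logarithmic means}\label{ssec-means}

We finish with~\cite[Th.~3.1]{JKN}, where infinite divisibility is not
assumed. Comparing each summand with a Gaussian one, as in the usual
proof of Lindeberg's theorem, avoids the logarithms of the original
argument.

\begin{thm}
  Let $X_j^n$, for $1\leq j\leq n$, be independent centered variables
  of variance $1$ whose law depends only on $n$. Put
  $m_n=\E[|X_1^n|^3]$, and suppose that $\sum_nm_n/n^2<\infty$. Then
$$
Z_N=\sum_{n=1}^N\frac{X_1^n+\cdots+X_n^n}{n}
$$
converges strongly in the mod-Gaussian sense. One may take as
parameters either $(0,H_N)$, where $H_N=\sum_{n\leq N}1/n$, or
$(0,\log N)$.
\end{thm}

\begin{proof}
Let $\phi_n$ be the characteristic function of $X_1^n$. A standard
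Gaussian variable has the same first two moments as $X_1^n$, and its
third absolute moment is less than $2\leq2m_n$. Taylor's formula
therefore gives $|\phi_n(t)-e^{-t^2/2}|\leq m_n|t|^3/2$. By
independence,
$$
e^{u^2H_N/2}\E[e^{iuZ_N}]=\prod_{n=1}^NF_n(u),\qquad
F_n(u)=e^{u^2/(2n)}\phi_n(u/n)^n.
$$
Since $|z^n-w^n|\leq n|z-w|$ for $|z|,|w|\leq1$, we have
$$
|F_n(u)-1|\leq e^{u^2/(2n)}\,n\,
\bigl|\phi_n(u/n)-e^{-u^2/(2n^2)}\bigr|
\leq e^{u^2/2}|u|^3\frac{m_n}{2n^2}.
$$
Thus the product converges locally uniformly. The second choice of
parameters is possible because $H_N-\log N$ converges.
\end{proof}

\end{document}
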